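\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ds}{\partial\!\!\!/}
\newcommand{\db}{\overset{\leftrightarrow}{\partial}}
\newcommand{\dsb}{\overset{\leftrightarrow}{\partial\!\!\!/}}
\newcommand{\nsb}{\overset{\leftrightarrow}{\nabla\!\!\!\!/}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ihalf}{\tfrac{i}{2}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{EXACT ``SUPER''--DILATATION SYMMETRY\\ WITH A MASSIVE TOP QUARK}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hill found a fermionic symmetry of the gaugeless top-Higgs system that holds
through dimension six, up to equations of motion, and gives $\lambda=\half g^2$.
We construct a closed-form Lagrangian in which this symmetry is exact, off shell
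and to all orders. The summed tower of operators has a pole at $H^\dagger H=v^2$,
and we prove that no regular completion with the original fields has a massive
top quark. One additional singlet quark, $u_R$, removes the pole. The top quark
is then massive, a constant Yukawa coupling gives $m_h=m_t$ exactly at tree level,
and the new interactions are suppressed by an arbitrarily high scale.
The general form of the relation is $\lambda=\half g^2+g\,C_Y/C_Z$, where $C_Y$
and $C_Z$ are the $t$--$u$ couplings to the Higgs density and the Higgs current.
At leading order in the new scale this sum rule holds to all loops. It admits the
observed Higgs mass, which then fixes the tree-level ratio
$\Gamma(t\to hu)/\Gamma(t\to G^0u)=(1-m_h^2/m_t^2)^4$, where $G^0$ is the
would-be longitudinal $Z$.
\end{abstract}

\maketitle

\section{Introduction}

With the gauge fields switched off, the kinetic terms of the Higgs doublet $H$
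and the quark doublet $\psi=(t_L,b_L)$ admit a symmetry that exchanges the two.
Hill \cite{Hill1,Hill2} combined it with a shift of the singlet $t\equiv t_R$,
and called the result a ``super-dilatation.'' Its minimal form is:
\beq
\label{hillT}
\delta H^i=\bar\theta_a\psi^{ia},\qquad
\delta\psi^{ia}=-i\ds H^i\,\theta^a,\qquad
\delta t^a=F_0\,\theta^a .
\eeq
Here $i$ is an isospin index, $a$ is a color index, and $\theta$ is a constant
right-handed spinor. We have absorbed Hill's factor $\epsilon/\Lambda^2$ into
$\theta$, so that $F_0$ is his $\eta\Lambda^2$. Define:
\beq
\rho=H^\dagger H,\qquad j_\mu=H^\dagger i\db_\mu H,\qquad
\db=\half(\overrightarrow\partial-\overleftarrow\partial),\qquad
i\partial_\mu H^\dagger H=\ihalf\partial_\mu\rho-j_\mu .
\eeq
The result of \cite{Hill1,Hill2} is that the Lagrangian
\bea
\label{hillL}
\cL_H&=&\partial H^\dagger\partial H+\bar\psi i\ds\psi+\bar t i\ds t
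-M_H^2\rho-\frac{\lambda}{2}\rho^2+g(\bar\psi tH+h.c.)\nonumber\\
&&+\frac{g}{F_0}\left[j_\mu\,\bar t\gamma^\mu t-(\bar\psi t)(\bar t\psi)\right]
\eea
is invariant, up to operators of higher dimension and operators that vanish by
the equations of motion, provided:
\beq
\label{hillR}
gF_0=M_H^2,\qquad\qquad \lambda=\half g^2 .
\eeq
The second relation would give $m_h=m_t$ in the broken phase,
$\langle\rho\rangle=v^2\approx(175\;{\rm GeV})^2$.

The tower of operators that should complete eq.(\ref{hillL}) was left
undetermined. It cannot be neglected, because $\Lambda$ has dropped out:
eq.(\ref{hillR}) gives $g/F_0=-2/v^2$. The expansion parameter is thus
$\rho/v^2$, which equals one in the broken phase. It was also left open what
becomes of $\lambda=\half g^2$ under renormalization.

A pion Lagrangian shows how to proceed. The interaction
$M\bar N_L\,e^{i\pi/f_\pi}N_R+h.c.$ is an infinite tower whose coefficients are
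tied together by the shift of $\pi$. In terms of the invariant field
$N_R'=e^{i\pi/f_\pi}N_R$, the same theory has a mass term and a single
derivative coupling \cite{CCWZ}:
\beq
M(\bar N_LN'_R+h.c.)+\frac{\partial_\mu\pi}{f_\pi}\,\bar N_R'\gamma^\mu N_R' .
\eeq
The symmetry is now manifest, in loops as well as trees. We will find the
analogous ``dressed'' fields for the super-dilatation. They sum the tower in
Sections II and III, lead to a theory with a massive top quark in Section IV,
and give the all-loop form of eq.(\ref{hillR}) in Section V. As in
\cite{Hill1,Hill2}, gauge couplings and light-quark Yukawa couplings are zero
throughout.

Our tools come from nonlinearly realized supersymmetry. The invariant measure is
that of Volkov and Akulov \cite{VA}, and the idea of dressing component fields
with the Goldstino is standard \cite{IK}. Quarks were proposed as Goldstinos in
\cite{BV}, and their dimension-eight interactions were developed in \cite{BRSS}.
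The derivative coupling we need appears in \cite{CL}. For a color-singlet
Goldstino coupled to a lepton doublet and the Higgs, it was shown in \cite{ATZ}
to be the only dimension-six operator. It is also known that a Goldstino couples
in proportion to mass splittings \cite{Fayet77}, and that low-scale supersymmetry
breaking contributes to the Higgs quartic \cite{BCEN}. What we add is the exact
completion of Hill's theory, the obstruction to its top mass, the model that
avoids the obstruction, and the sum rule.

\section{Summing the Tower}

It will be useful to allow either one or two right-handed singlet quarks, $R=t$
or $R=(t,u)$. A dot denotes the flavor product, and a prime denotes $d/d\rho$.
We also let the shift depend upon the Higgs field:
\beq
\label{genT}
\delta H=\bar\theta\psi,\qquad \delta\psi=-i\ds H\,\theta,\qquad
\delta R=F(\rho)\,\theta ,
\eeq
where $F$ is a real flavor vector. This will replace any use of the equations of
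motion. Consider:
\bea
\label{L6}
\cL_6&=&\partial H^\dagger\partial H+\bar\psi i\ds\psi+\bar R\cdot i\ds R-V
+(\bar\psi H\,Y\!\cdot\! R+h.c.)\nonumber\\
&&+\;C_{IK}\left[j_\mu\bar R_I\gamma^\mu R_K-(\bar\psi R_I)(\bar R_K\psi)\right],
\eea
where $V$, the vector $Y$ and the symmetric matrix $C$ are real functions of
$\rho$. The variations of the $H$ and $\psi$ kinetic terms cancel. The remaining
terms linear in the fermion fields are, up to total divergences:
\beq
(Y\!\cdot\! F-V')\,\bar\psi\theta H
+\bar\theta\gamma^\mu R\cdot\left[\ihalf(Y-2F')\,\partial_\mu\rho+(CF-Y)\,j_\mu\right]
+h.c.
\eeq
Invariance therefore requires, with a convenient choice of the constant in $V$:
\beq
\label{cond}
Y=2F',\qquad V=F^2,\qquad CF=Y .
\eeq
Differentiating $V$ twice we obtain:
\beq
\label{GT}
V''=\half Y^2+F\cdot Y' .
\eeq
For a constant Yukawa coupling this is $\lambda=\half g^2$.

We now show that every smooth $F(\rho)$ gives an exactly invariant theory,
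wherever $F\neq0$. Let $e(\rho)$ be a unit vector orthogonal to $F$, and let
$y=e\cdot Y$. (For one singlet, omit $e$, $y$ and $\tau$ in what follows.)
Define the dressed fields by:
\bea
\label{dress}
&&\chi=\frac{F\cdot R}{F^2},\qquad \tau=e\cdot R,\nonumber\\
&&\hat\psi=\psi+\ihalf\ds H\,\chi,\qquad
\phi=H-\bar\chi\hat\psi,\qquad
\Psi=\hat\psi+\ihalf\ds\phi\,\chi ,
\eea
where $\ds$ acts only on the scalar that follows it. Each step can be undone
exactly, so the inverse is also local:
\beq
\label{undress}
\hat\psi=\Psi-\ihalf\ds\phi\,\chi,\qquad H=\phi+\bar\chi\hat\psi,\qquad
\psi=\hat\psi-\ihalf\ds H\,\chi,\qquad R=F\chi+e\,\tau .
\eeq
We {\em define} the exact transformation by:
\beq
\label{exactT}
\delta\chi=\theta-\xi^\mu\partial_\mu\chi,\qquad
\delta(\phi,\Psi,\tau)=-\xi^\mu\partial_\mu(\phi,\Psi,\tau),\qquad
\xi^\mu=\ihalf(\bar\theta\gamma^\mu\chi-\bar\chi\gamma^\mu\theta).
\eeq

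Let us check that this is the super-dilatation. From eq.(\ref{undress}),
$H=\phi+\bar\chi\Psi-\ihalf\bar\chi\gamma^\mu\chi\,\partial_\mu\phi$, while
$\Psi=\psi+i\ds H\chi$ up to terms cubic in the fermions. To first order in the
fermion fields we then have:
\beq
\delta H=\bar\theta\psi+\left[i\bar\theta\gamma^\mu\chi
-\ihalf(\bar\theta\gamma^\mu\chi+\bar\chi\gamma^\mu\theta)-\xi^\mu\right]
\partial_\mu H=\bar\theta\psi .
\eeq
To zeroth order, eq.(\ref{undress}) gives $\delta\psi=-i\ds H\theta$ and
$\delta R=F\theta$. Thus eq.(\ref{exactT}) is eq.(\ref{genT}), corrected by terms
with at least two more fermion fields. These corrections close the algebra.
On every field:
\beq
[\delta_1,\delta_2]=i(\bar\theta_1\gamma^\mu\theta_2-\bar\theta_2\gamma^\mu\theta_1)\,\partial_\mu .
\eeq
This is ${\cal N}=3$ supersymmetry, with color as the $R$-symmetry.

Eq.(\ref{exactT}) is the change of coordinates $x\to x+\xi$ together with
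$\chi\to\chi+\theta$. It leaves $d\chi$ invariant, and also the one-forms
$dx^\mu A_\mu{}^m$, where \cite{VA}:
\beq
A_\mu{}^m=\delta_\mu^m-\bar\chi\gamma^m i\db_\mu\chi,\qquad
\nabla_m=(A^{-1})_m{}^\mu\partial_\mu .
\eeq
Hence $d^4x\det A$ is invariant, and $\nabla_m$ of any dressed field transforms
as $\phi$ does. The following Lagrangian therefore varies into a total
divergence, with no use of equations of motion:
\bea
\label{exactL}
\cL&=&\det A\,\Big[\nabla\phi^\dagger\nabla\phi+\bar\Psi i\nsb\Psi+\bar\tau i\nsb\tau
-V(\phi^\dagger\phi)\nonumber\\
&&\qquad\quad+\left(y(\phi^\dagger\phi)\,\bar\Psi\phi\,\tau
+\bar\Psi\gamma^m\gamma^n\nabla_m\chi\,\nabla_n\phi+h.c.\right)\Big].
\eea
The series for $A^{-1}$ terminates, since each term of $A-1$ contains one of the
twelve undifferentiated Grassmann components of $\chi$ and $\bar\chi$.

It remains to expand eq.(\ref{exactL}) in the original fields. We write $\simeq$
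for equality up to total divergences and operators of two kinds: those with two
fermions, three derivatives and two differentiated Higgs fields, and those of
dimension eight or more with at least four fermions. All such operators have
dimension at least eight, and none enters the quadratic action about a constant
$H$. Keeping the full dependence on $\rho$, we find:
\bea
\label{exp1}
-\det A\;V(\phi^\dagger\phi)&\simeq&-V+V\bar\chi i\dsb\chi
+V'\left[(\bar\psi H\chi+h.c.)+j_\mu\bar\chi\gamma^\mu\chi-(\bar\psi\chi)(\bar\chi\psi)\right],\\
\label{exp2}
\det A\;y\,\bar\Psi\phi\,\tau&\simeq&y\left[\bar\psi H\tau
+(j_\mu-\ihalf\partial_\mu\rho)\,\bar\chi\gamma^\mu\tau-(\bar\psi\tau)(\bar\chi\psi)\right],\\
\label{exp3}
\det A\;\nabla\phi^\dagger\nabla\phi&\simeq&\partial H^\dagger\partial H
+(\bar\psi\chi\,\partial^2H+h.c.),\\
\label{exp4}
\det A\;\bar\Psi i\nsb\Psi&\simeq&\bar\psi i\ds\psi
-(\bar\psi\chi\,\partial^2H+\bar\psi\gamma^\mu\gamma^\nu\partial_\mu\chi\,\partial_\nu H+h.c.).
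\eea
The terms in $\partial^2H$ cancel. The last term of eq.(\ref{exp4}) is cancelled
by the last term of eq.(\ref{exactL}). Now use $R=F\chi+e\tau$, together with
$e\cdot F'=-F\cdot e'=y/2$ and $V'=Y\cdot F$:
\bea
\bar R\cdot i\dsb R&=&V\bar\chi i\dsb\chi+\bar\tau i\dsb\tau
+\ihalf\,y\,\partial_\mu\rho\,(\bar\tau\gamma^\mu\chi-\bar\chi\gamma^\mu\tau),\nonumber\\
Y\cdot R&=&V'\chi+y\tau .
\eea
The right-hand sides are just the kinetic and Yukawa terms supplied by
eqs.(\ref{exp1}) and (\ref{exp2}) and by the $\tau$ kinetic term. The remaining
terms have the flavor structure $V'\bar\chi\chi+y(\bar\chi\tau+\bar\tau\chi)$.
We conclude that:
\beq
\label{Cmat}
\cL\simeq\cL_6,\qquad\makebox{with}\qquad
C_{IK}=\frac{Y_IF_K+F_IY_K}{F^2}-\frac{(Y\cdot F)\,F_IF_K}{(F^2)^2}.
\eeq

Hill's theory is the case of one singlet with $Y=g$. Then:
\beq
\label{pole}
F=\frac{g}{2}(\rho-v^2),\qquad V=\frac{g^2}{4}(\rho-v^2)^2,\qquad
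C=\frac{g}{F}=\frac{2}{\rho-v^2}.
\eeq
Expanding about $\rho=0$ reproduces eqs.(\ref{hillL}) and (\ref{hillR}), so
eq.(\ref{exactL}) is the desired sum of the tower. The shift $F$ contains the
factor $1-\rho/v^2$ that Hill found in the current. We now see that the same
factor occurs in the {\em denominator} of the current-current interaction.
The sum is regular in the symmetric phase, but has a pole at the broken vacuum.

\section{Restoring the Left-Handed Shift}

The full transformation of \cite{Hill1,Hill2} has a second parameter, a
left-handed doublet $\theta_L$. It adds to eq.(\ref{hillT}) the terms:
\beq
\label{hillTL}
\delta H=\bar t\theta_L,\qquad \delta\psi=F_0\theta_L,\qquad
\delta t=-i\ds H^\dagger\theta_L .
\eeq
After an isospin Fierz rearrangement, the corresponding Lagrangian is:
\beq
\label{hillfull}
\cL_H-\frac{g}{F_0}\,(\bar\psi_k\gamma^\mu\psi^i)(H_i^\dagger i\db_\mu H^k).
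\eeq
This too has an exact completion, as an expansion about $H=0$ with
$F_0=M_H^2/g\neq0$. For this section only, define:
\bea
\label{dress2}
T&=&t+\frac{1}{F_0}\left[i\ds H^\dagger\psi-\frac g2\,\rho\,t\right],\qquad
\Psi=\psi+\frac{1}{F_0}\left[i\ds H\,t-\frac g2\,H(H^\dagger\psi)\right],\nonumber\\
\phi&=&H-\frac{\bar t\psi}{F_0}-\frac{K}{F_0^2},\\
K^i&=&\half\left[H^i\,\bar t i\dsb t+i\partial_\mu H^i\,\bar t\gamma^\mu t
+H^k\,\bar\psi_k i\dsb\psi^i-i\partial_\mu H^k\,\bar\psi_k\gamma^\mu\psi^i\right]
-\frac{\lambda}{g}\,\rho\,\bar t\psi^i ,\nonumber
\eea
and take, with $\gamma^{\mu\nu}=\half[\gamma^\mu,\gamma^\nu]$:
\beq
\label{poly}
\cL=\partial\phi^\dagger\partial\phi+\bar\Psi i\ds\Psi+\bar Ti\ds T
-M_H^2\phi^\dagger\phi-\frac\lambda2(\phi^\dagger\phi)^2
+\frac{2}{F_0}\left(\partial_\mu\bar\Psi\gamma^{\mu\nu}\partial_\nu T\,\phi+h.c.\right).
\eeq
This is a finite polynomial in the original fields. It is manifestly invariant
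under the commuting shifts $\delta T=F_0\theta$, $\delta\Psi=F_0\theta_L$,
$\delta\phi=0$. Eq.(\ref{dress2}) can be inverted order by order in operator
dimension. The induced transformation is the sum of eqs.(\ref{hillT}) and
(\ref{hillTL}), plus $\frac g2\rho\,\theta$ in $\delta t$ and
$\frac g2H(H^\dagger\theta_L)$ in $\delta\psi$, plus terms of higher dimension.
The two displayed additions account for Hill's use of the equations of motion.

Through dimension six, the mass term is:
\bea
\label{massterm}
-M_H^2\phi^\dagger\phi&=&-M_H^2\rho+g(\bar\psi tH+h.c.)\nonumber\\
&&+\frac{g}{F_0}\left[j_\mu\bar t\gamma^\mu t-(\bar\psi t)(\bar t\psi)
-(\bar\psi_k\gamma^\mu\psi^i)(H_i^\dagger i\db_\mu H^k)\right]\nonumber\\
&&+\frac{g}{F_0}\left[\rho\,\bar ti\dsb t+H^kH_i^\dagger\,\bar\psi_ki\dsb\psi^i\right]
-\frac{\lambda}{F_0}\,\rho\,(\bar\psi tH+h.c.).
\eea
The bracket in the last line is cancelled by the terms proportional to $g$ in
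the $T$ and $\Psi$ kinetic terms. The final term is cancelled by the quartic.
The three kinetic terms also generate:
\beq
\frac{1}{F_0}\left[\bar\psi t\,\partial^2H
+\partial_\mu\bar\psi\gamma^\mu\gamma^\nu t\,\partial_\nu H
+\bar\psi\gamma^\nu\gamma^\mu\partial_\mu t\,\partial_\nu H\right]+h.c.
\eeq
On integrating by parts this becomes
$-(2/F_0)\,\partial_\mu\bar\psi\gamma^{\mu\nu}\partial_\nu t\,H+h.c.$, which
cancels the last term of eq.(\ref{poly}). What is left is precisely
eq.(\ref{hillfull}).

Note that we have not assumed $\lambda=\half g^2$. Among the higher terms in
$\delta H$, eq.(\ref{dress2}) gives:
\beq
\label{extra}
\delta H\supset\frac{\half g^2-\lambda}{M_H^2}\;\rho\,\bar\theta\psi .
\eeq
Hill's relation is the condition that this term be absent. If it is allowed,
his dimension-six Lagrangian has an exact symmetric completion for {\em every}
$\lambda$. The ambiguity arises because the operator expansion is controlled by
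$M_H^2$ itself. It will disappear once we have a truly high scale.

\section{The Nambu-Goldstone Theorem and a Massive Top Quark}

One might hope that the pole in eq.(\ref{pole}) is an artifact of our variables.
We now show that no choice of higher-order terms gives a regular theory with a
massive top quark. It suffices to consider the minimal transformation.

Take any local, Lorentz-invariant action for $H$, $\psi$ and $t$ alone, with the
usual global charges. Take any local symmetry transformation whose constant
parameter $\theta$ has the quantum numbers of $t_R$. Assume that both can be
expanded about the broken vacuum, $H^1=v+(h+iG^0)/\sqrt2$. Assume also that the
linearized field equations describe only $h$, the massless $G^0$, $G^\pm$ and
$b_L$, and a top quark with $m_t\neq0$. Order the action and the transformation
by the number of fluctuating fields, $S=S_2+S_3+\dots$ and
$\delta=\delta_0+\delta_1+\dots$. Invariance gives:
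\beq
\label{noether}
\delta_0S_2=0,\qquad \delta_1S_2+\delta_0S_3=0,\qquad
\delta_2S_2+\delta_1S_3+\delta_0S_4=0 .
\eeq

By the quantum numbers, $\delta_0$ can only be a constant shift of $t_R$. The
first equation says that this shift solves the linearized field equations. Since
$m_t\neq0$, we must have $\delta_0=0$. This is Hill's observation that the shift
has to turn off in the broken phase.

The second equation now says that $\delta_1$ maps plane-wave solutions to
plane-wave solutions of the same momentum. It can therefore connect only
particles of equal mass. But $\delta H=\bar\theta\psi$ acts on the whole doublet,
and contains:
\beq
\delta_1G^0=-\frac{i}{\sqrt2}(\bar\theta t_L-\bar t_L\theta).
\eeq
This connects the massive top quark to the massless $G^0$, a contradiction.

Suppose we try to escape by adding terms to $\delta H$, requiring only that
$\delta_1H$ be nonzero on some top-quark wave. The image of that wave must be a
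pure $h$ wave, so $m_h=m_t$. The image of a $G^0$ wave must vanish, since there
is no massless fermion of charge $2/3$. Now evaluate the third equation on one
top wave and two $G^0$ waves, with momentum conserved. The term $\delta_2S_2$
vanishes on solutions. In $\delta_1S_3$ only the image of the top wave survives,
and we obtain:
\beq
{\cal A}(h\to G^0G^0)\;\delta_1h=0 .
\eeq
In the top-Higgs system this amplitude has magnitude $m_h^2/\sqrt2v$.
{\em Hence no regular action for the original fields, with a nonzero
$h\to G^0G^0$ amplitude, has both a massive top quark and a symmetry of this kind
that rotates the top into the Higgs.} This is an elementary tree-level instance
of the restrictions on unbroken fermionic symmetries \cite{HLS}. The massive
vacuum of \cite{Hill1,Hill2} belongs to the truncated Lagrangian, and does not
survive with the symmetry exact.

The proof also indicates the remedy. The shift of $t_R$ may turn off, as long as
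some other fermion continues to shift. We therefore add one singlet, $R=(t,u)$,
and choose:
\beq
\label{line}
F=\left(\frac g2(\rho-v^2),\;f\right),\qquad Y=(g,0),\qquad
V=f^2+\frac{g^2}{4}(\rho-v^2)^2 ,
\eeq
where $f>0$ is a constant of dimension (mass)$^2$. The transformation of $t_R$,
the Yukawa coupling and the Higgs potential are those of eq.(\ref{pole}), apart
from a constant in $V$. However, $F$ now vanishes nowhere, and
eq.(\ref{exactL}) is regular for all $H$. Writing $F_t=\frac g2(\rho-v^2)$,
eq.(\ref{Cmat}) gives:
\beq
C_{tt}=\frac{gF_t(F_t^2+2f^2)}{V^2},\qquad
C_{tu}=\frac{gf^3}{V^2},\qquad
C_{uu}=-\frac{gF_tf^2}{V^2}.
\eeq
The pole returns as $f\to0$. For large $f$, every interaction beyond those of
the standard model is suppressed by $1/f$, and nothing ties $f$ to the weak
scale.

At the vacuum $\tau=t$, $\chi=u/f$ and $y=g$. The quadratic part of
eq.(\ref{exactL}) describes a massless Goldstino $u$, a Dirac top quark with
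$m_t=gv$, and a Higgs boson with $m_h^2=2v^2V''=g^2v^2$. Thus:
\beq
m_h=m_t
\eeq
at tree level, to all orders in $1/f$, in a theory with an exact symmetry.
The Nambu-Goldstone theorem is obeyed, with $u$ as the massless fermion.

Eq.(\ref{line}) is a straight line in the flavor plane, but any curve that
avoids the origin will do. At a broken vacuum $V'=Y\cdot F=0$, so that
$m_t^2=y^2v^2=Y^2v^2$. Eq.(\ref{GT}) then becomes the exact tree-level relation:
\beq
\label{split}
m_h^2-m_t^2=2v^2\,F\cdot Y' .
\eeq
The possibility that mixed-chirality operators shift $m_h$ was raised in
\cite{Hill1}. Eq.(\ref{split}) identifies the relevant one: it couples $\psi$ to
the Goldstino. To realize arbitrary values of $\lambda$ and $g$, take:
\beq
\label{curve}
V=f^2+\frac\lambda2(\rho-v^2)^2,\qquad F=\sqrt V\,(\sin\alpha,\cos\alpha),\qquad
\alpha=\frac g2\int_{v^2}^{\rho}\frac{d\rho}{\sqrt V} .
\eeq
With $e=(\cos\alpha,-\sin\alpha)$ this gives $y=2\sqrt V\alpha'=g$, so that
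$m_t=gv$ and $m_h^2=2\lambda v^2$.

The splitting has an observable consequence. The only cubic vertices linear in
$u$ come from the last term of eq.(\ref{exactL}). For an on-shell scalar $S$ and
on-shell quarks:
\beq
\bar t_L\gamma^\mu\gamma^\nu\partial_\mu u\,\partial_\nu S\;\to\;
2\,\bar t_L\,\partial_\mu u\,\partial^\mu S\;\to\;(m_S^2-m_t^2)\,\bar t_Lu\,S .
\eeq
The effective couplings are therefore:
\beq
\label{vertices}
\frac{1}{\sqrt2f}\;\bar t_Lu\left[(m_h^2-m_t^2)\,h-im_t^2\,G^0\right]+h.c.
\eeq
A coupling $k\,\bar t_LuS$ gives the width $|k|^2m_t(1-m_S^2/m_t^2)^2/32\pi$.
We thus obtain widths of the familiar Goldstino form:
\beq
\label{widths}
\Gamma(t\to G^0u)=\frac{m_t^5}{64\pi f^2},\qquad
\frac{\Gamma(t\to hu)}{\Gamma(t\to G^0u)}=\left(1-\frac{m_h^2}{m_t^2}\right)^4\approx0.05 ,
\eeq
where the number uses the observed masses. The ratio of $\Gamma(t\to G^0u)$ to
$\Gamma(t\to G^+b)$ is $m_t^2v^2/2f^2$, about $3\times10^{-5}$ for
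$\sqrt f=2$ TeV.

\section{The Goldberger-Treiman Relation to All Loops}

We now take $f\gg v^2$ and work to first order in $1/f$. Let $u_0=f\chi$. To this
order the symmetry is the pure shift $\delta u_0=f\theta$, and the theory of
eq.(\ref{curve}) is:
\beq
\label{Lc}
\cL=\cL_{SM}(\phi,\Psi,\tau)+\bar u_0i\ds u_0+c\,({\cal O}+h.c.),\qquad
{\cal O}=\bar\Psi\gamma^\mu\gamma^\nu\partial_\mu u_0\,\partial_\nu\phi .
\eeq
Here $\cL_{SM}$ is the renormalizable top-Higgs Lagrangian, with arbitrary
$M_H^2$, $\lambda$ and $g$, and $c=1/f$ at tree level.

Since $u_0$ is differentiated at the vertex, every counterterm of order $c$ is
linear in $\partial_\mu u_0$ or its conjugate, and has dimension at most six.
A four-fermion operator of this kind would have dimension seven. The operators
containing $\bar\tau$ are $\bar\tau\ds u_0$, $\bar\tau\ds\partial^2u_0$ and
$\phi^\dagger\phi\,\bar\tau\ds u_0$. Those containing $\bar\Psi$ are, after
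derivatives are moved off $\bar\Psi$:
\beq
{\cal O},\qquad \bar\Psi\,\ds\phi\;\ds u_0,\qquad \bar\Psi\phi\,\partial^2u_0 .
\eeq
All except ${\cal O}$ vanish with $\ds u_0$. They can be removed by a
redefinition of $u_0$ that changes nothing else at order $c$. Therefore
${\cal O}$ is multiplicatively renormalized, and eq.(\ref{Lc}) keeps its form to
all loops, with running $g$, $\lambda$, $M_H^2$ and $c$. This counting, the
colored counterpart of that in \cite{ATZ}, also shows that {\em any} singlet
quark with a shift symmetry has the single-quark couplings of eq.(\ref{Lc})
through dimension six. The phase of $u_0$ can be used to make $c$ real.

Return to undressed fields by the first-order form of eq.(\ref{dress}):
\beq
\label{first}
\phi=H-c\,\bar u\psi,\qquad \Psi=\psi+ic\,\ds H\,u,\qquad
\tau=t-\half cg\rho\,u,\qquad u_0=u+\half cg\rho\,t .
\eeq
The two-derivative terms cancel as in eqs.(\ref{exp3}) and (\ref{exp4}). The
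singlet kinetic terms generate
$\ihalf cg\,\partial_\mu\rho\,(\bar u\gamma^\mu t-\bar t\gamma^\mu u)$, which
cancels against the Yukawa term as in eq.(\ref{exp2}). The potential supplies
$c(M_H^2+\lambda\rho)\bar\psi Hu$, and the rotation of $\tau$ supplies
$-\half cg^2\rho\,\bar\psi Hu$. The term in $M_H^2$ is removed by a constant
rotation of $(t,u)$. We are left with canonical kinetic terms and:
\bea
\label{warsaw}
\cL&=&\cL_{SM}(H,\psi,t)+\bar ui\ds u\nonumber\\
&&+\left[C_Y\,\rho\,\bar\psi Hu+C_Z\,j_\mu\bar u\gamma^\mu t
-C_4(\bar\psi t)(\bar u\psi)+h.c.\right],
\eea
where:
\beq
\label{coeffs}
C_Z=C_4=gc,\qquad\qquad C_Y=(\lambda-\half g^2)\,c .
\eeq

The same substitution can be made with bare couplings. It is local, has unit
Jacobian in dimensional regularization, and leaves the $S$-matrix unchanged.
It uses no Fierz identity. So eq.(\ref{coeffs}) holds for the bare coefficients,
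and the renormalization of eq.(\ref{Lc}) defines a scheme for eq.(\ref{warsaw})
in which it holds for the running ones. With an anticommuting $\gamma_5$ this is
minimal subtraction in both bases, because a product of series of the form
(coupling $+$ poles) is again of that form. Eliminating $c$:
\beq
\label{sumrule}
\lambda(\mu)=\half g^2(\mu)+g(\mu)\,\frac{C_Y(\mu)}{C_Z(\mu)},\qquad
C_4(\mu)=C_Z(\mu),
\eeq
{\em at every scale and to all loops}. A finite change of scheme would, as usual,
add finite corrections to these relations. Axion shift symmetries impose
analogous conditions on non-derivative couplings \cite{ALP}. The ambiguity of
eq.(\ref{extra}) is now gone. A term $\sim\rho\,\bar\theta\psi/f$ in $\delta H$
would change eq.(\ref{sumrule}) only at order $M_H^2/f$.

We can test eq.(\ref{sumrule}) against the one-loop anomalous dimensions of
Jenkins, Manohar and Trott \cite{JMT}, which were computed with no such symmetry
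in mind. Our $H$ is their $\widetilde H$, their quartic coupling is $\lambda/2$,
and their top Yukawa coupling is $-g$. For the $t$--$u$ flavor entries, with $N$
colors:
\beq
C_{uH}=C_Y,\qquad C_{Hu}=-\half C_Z,\qquad C_{qu}^{(8)}=2NC_{qu}^{(1)}=C_4 .
\eeq
With a dot for $16\pi^2\mu\,d/d\mu$, their equations for $C_{Hu}$ and $C_{uH}$
reduce to:
\bea
\label{rgZ}
\dot C_Z&=&(2N+4)g^2C_Z-2g^2C_4,\\
\label{rgY}
\dot C_Y&=&\left[12\lambda+(3N+\tfrac{11}{2})g^2\right]C_Y
+g(\lambda+g^2)\,C_Z+2Ng(\lambda-2g^2)\,C_4 .
\eea
The renormalizable couplings obey $\dot g=(N+\frac32)g^3$ and
$\dot\lambda=12\lambda^2+4N\lambda g^2-4Ng^4$. Inserting eq.(\ref{coeffs}) into
eq.(\ref{rgZ}) gives $\dot c=(N+\half)g^2c$. There is then no freedom left, and
eq.(\ref{coeffs}) predicts:
\beq
\frac{\dot C_Y}{c}=\dot\lambda-g\dot g+(N+\half)g^2(\lambda-\half g^2)
=12\lambda^2+(5N+\half)\lambda g^2-\frac{22N+7}{4}\,g^4 .
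\eeq
Inserting eq.(\ref{coeffs}) into the right-hand side of eq.(\ref{rgY}) gives the
same three coefficients, for every $N$.

Hill's relation is the special case $C_Y=0$. This is not preserved by the
running, since at that point $\dot C_Y=-\frac{15}{2}g^4c$ for $N=3$. The relation
that the symmetry protects is eq.(\ref{sumrule}). The observed value
$\lambda\approx g^2/4$ corresponds to $C_Y/C_Z\approx-g/4$.

\section{UV-Completion and Conclusions}

The super-dilatation can be made exact. With the original fields it is a
spontaneously broken supersymmetry whose Goldstino is the top quark, and the
completed theory is singular in the broken vacuum. With one more singlet quark,
the Goldstino is that quark in the broken vacuum, and the top is heavy. The
relation $m_h=m_t$ then holds at tree level if and only if the on-shell
flavor-changing Higgs coupling in eq.(\ref{vertices}) vanishes. The symmetry
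alone does not predict $m_h$. It ties $m_h^2-m_t^2$ to that coupling, through
eqs.(\ref{split}) and (\ref{sumrule}).

The obvious candidate for $u$ is the right-handed up quark. Its small Yukawa
coupling would break the symmetry explicitly, as do the gauge interactions.
Eqs.(\ref{widths}) and (\ref{sumrule}) are statements about the limit in which
these vanish, and we have not computed the corrections. We have also treated the
left-handed shift only as an expansion about $H=0$.

For a single color there is a renormalizable model with the structure of
eq.(\ref{pole}). In Fayet's supersymmetric Higgs model \cite{Fayet76}, let $t_R$
be the gaugino of a $U(1)$ with gauge coupling $g/\sqrt2$. Then $F$ is
proportional to the $D$-term, and $\lambda=\half g^2$ follows from the gauge
coupling. The obstruction of Section IV is avoided because $G^0$ is absorbed by a
vector boson of mass $m_t$. We know of no such completion with three colors.
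Eq.(\ref{exactL}) is an effective theory, valid below a scale of order $\sqrt f$,
and finding the dynamics behind it remains an open problem.

\end{document}
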